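# Holomorphic isometries of the disc into symmetrized polydiscs and the tetrablock

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jain classified the holomorphic isometries of the disc into the symmetrized bidisc with integer isometric constant: there is a royal one and one exceptional one. We classify the isometries into the symmetrized tridisc, the tetrablock and all the Ghosh–Zwonek domains $\mathbb L_n$. We do the same for every symmetrized polydisc with a weighted Bergman metric of non-integer weight. For the Bergman metric of $\mathbb G_n$ we prove three rigidity results valid in all dimensions. All results hold for germs and for arbitrary real isometric constants.

## 1. Results

Let $\pi:\mathbb C^n\to\mathbb C^n$ be given by the elementary symmetric functions, and let $\mathbb G_n=\pi(\mathbb D^n)$, $n\ge2$. We call the $\lambda_i$ the *roots* of $\pi(\lambda)$. For $\nu>1$, the weighted Bergman kernel of $\mathbb G_n$ is, up to a constant,
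$$K_\nu(\pi(\lambda),\pi(\mu))=\frac{\det[(1-\lambda_i\bar\mu_j)^{-\nu}]}{\Delta(\lambda)\overline{\Delta(\mu)}},\qquad \Delta(\lambda)=\prod_{i<j}(\lambda_i-\lambda_j);$$
see [MSZ]. The Bergman kernel is the case $\nu=2$ [EZ]. Let $g_\nu$ be the metric with potential $\log K_\nu$, and let $g_{\mathbb D}$ be the Bergman metric of the disc.

An *isometry with constant $k$* into $(\Omega,g)$ is a holomorphic map $F$ from a connected open subset of $\mathbb D$ to $\Omega$ with $F^*g=k\,g_{\mathbb D}$. Here $k>0$ is real. Two isometries are *equivalent* if they agree up to automorphisms of source and target and analytic continuation.

**Previous results.** Jain [J] proved that an isometry of the whole disc into $(\mathbb G_2,g_2)$ with integer $k$ is equivalent to one of
$$F_R(z)=(2z,z^2)\quad(k=3),\qquad F_N(z)=\big(\sqrt2(\sqrt{1+z}-1),\,1-\sqrt{1+z}\big)\quad(k=1).$$
Mok [M] proved general extension and algebraicity theorems for such germs. Su, Tang and Tu [STT] showed that $\mathbb G_n$ shares no Kähler submanifold with Euclidean space. I know of no earlier classification for $\mathbb G_n$ with $n\ge3$, for $\nu\neq2$, or for the tetrablock.

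**New results.** Call an isometry *royal* if it is equivalent to $z\mapsto\pi(z,\dots,z)$.

**Theorem A.** Every isometry into $\mathbb G_3$ with its Bergman metric is equivalent to $(3z,3z^2,z^3)$, and has $k=6$.

**Theorem B.** Let $n\ge2$, and let $F$ be an isometry into $\mathbb G_n$ with its Bergman metric. Then $k$ is an integer and $k\le n(n+1)/2$, with equality exactly when $F$ is royal. Suppose that one of the following holds:

1. every $F(z)$ has at most two distinct roots;
2. $F$ is defined on $\mathbb D$ and its boundary cluster set lies in the distinguished boundary $\pi(\mathbb T^n)$;
3. the roots of $F(z)$ undergo an $n$-cycle as $z$ circles some point, as happens if $F(0)=0$ and $F_n'(0)\ne0$.

Then $F$ is royal, or $n=2$ and $F$ is equivalent to $F_N$.

Condition 1 is automatic for $n=2$. So Theorem B contains Jain's classification and extends it to germs and real $k$.

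**Theorem C.** If $n\ge2$ and $\nu>1$ is not an integer, every isometry into $(\mathbb G_n,g_\nu)$ is royal, with $2k=n(n+\nu-1)$. For $n=2$ this holds for every $\nu>1$ except $\nu=2$.

Let $L_n$ be the Lie ball, and let $\mathbb L_n$ be its image under $(z_1,z')\mapsto(z_1^2,z')$. Ghosh and Zwonek [GZ] showed that $\mathbb L_2\cong\mathbb G_2$ and that $\mathbb L_3$ is biholomorphic to the tetrablock. They also showed that restriction to $\{0\}\times L_{n-1}$ identifies $\operatorname{Aut}\mathbb L_n$ with $\operatorname{Aut}L_{n-1}$. Write $a\cdot b=\sum a_ib_i$.

**Theorem D.** Let $n\ge3$. Every isometry into $\mathbb L_n$ with its Bergman metric has the form $(0,f)$. Up to equivalence, the isometries are exactly the following.

* $k=n+1$ and $f(z)=(z,0,\dots,0)$.
* $k=(n+1)/2$ and $\sqrt2f(z)=za+p(z)b$. Here $a,b\in\mathbb C^{n-1}$ are orthonormal, and $p$ is the solution of $2p=(za+pb)\cdot(za+pb)$ with $p(0)=0$.

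The tetrablock has exactly three classes, with $k=2,2,4$.

A bounded symmetric domain is covered by totally geodesic discs. Hence no such domain of dimension at least two admits a local holomorphic isometry into the targets of Theorems A and C.

I do not obtain an unconditional classification for the Bergman metric of $\mathbb G_n$ when $n\ge4$.

The proofs start from Calabi's diastasis [C], and Lemma 1 is a version of Mok's extension theorem. The use of a rational left inverse and of the zeros of the continued kernel comes from [J]. Lemma 5(c) is analogous to Ng's rational left inverses for isometries into polydiscs [Ng].

**Notation.** Put $\zeta^*=1/\bar\zeta$ and $u_{ij}=1-\lambda_i\bar\mu_j$. "Generic" means "outside a finite set". The classical identities of Cauchy and Borchardt give
$$K_2=\frac{\operatorname{per}[1/u_{ij}]}{\Pi}=\frac N{\Pi^2},\qquad \Pi=\prod_{i,j}u_{ij},\qquad N=\sum_{\omega\in S_n}\ \prod_{j\ne\omega(i)}u_{ij}.\tag{1}$$

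## 2. Continuation of an isometry

Let $K$ be the kernel of the target. Assume $F$ is defined near $0$, and put $o=F(0)$.

In the *rational case* ($\nu$ an integer, or target $\mathbb L_n$), let $\mathcal A$ be the ring of polynomials. Otherwise let $\mathcal A$ be the ring of holomorphic functions on $\pi((\rho\mathbb D)^n)$, where $\rho>1$ is so close to $1$ that $K(\cdot,Q)\in\mathcal A$ for all $Q$ near $o$. Let $Y$ be the common zero set of all $f\in\mathcal A$ with $f\circ F=0$.

**Lemma 1.** Some quotient $\varphi$ of elements of $\mathcal A$, regular at $o$, satisfies $\varphi\circ F=\mathrm{id}$. Near $o$, the set $Y$ is the image of the germ $F$.

*Proof.* Put
$$\hat K(P,Q)=\frac{K(P,Q)K(o,o)}{K(P,o)K(o,Q)}.$$
Polarizing the isometry condition gives $\hat K(F(z),F(w))=(1-z\bar w)^{-2k}$. So we may take
$$\varphi(P)=\frac1{2k}\,\partial_{\bar w}\hat K(P,F(w))\big|_{w=0}.$$
For small $w$, the equation
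$$(1-\varphi(P)\bar w)\,\partial_{\bar w}\hat K(P,F(w))=2k\,\varphi(P)\hat K(P,F(w))$$
holds for $P$ in the image of $F$. Clearing denominators, it holds for $P\in Y$ near $o$.

Fix such a $P$ and put $P'=F(\varphi(P))$. Integrating in $\bar w$ gives $\hat K(P,F(w))=\hat K(P',F(w))$. Thus $f=\hat K(\cdot,P)-\hat K(\cdot,P')$ vanishes on the image of $F$, and hence at $P$ and $P'$. Therefore
$$\Big\|\frac{K(\cdot,P)}{K(o,P)}-\frac{K(\cdot,P')}{K(o,P')}\Big\|^2=\frac{f(P)-f(P')}{K(o,o)}=0.$$
The Hilbert space contains the polynomials, so $P=P'$. ∎

Let $X$ be the normalization of the component of $Y$ through $o$, compactified in the rational case. For $\mathbb G_n$, let $C\to X$ be a connected finite branched cover on which the roots $\lambda_i$ are single-valued. For $\mathbb L_n$, put $C=X$.

Let $x_0\in C$ lie over $o$. Write $z$ and $h$ for the meromorphic functions induced by $\varphi$ and $K(\cdot,o)/\sqrt{K(o,o)}$. Near $(x_0,x_0)$,
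$$K(x,y)=h(x)\overline{h(y)}\,\big(1-z(x)\overline{z(y)}\big)^{-2k}.\tag{2}$$

Consider the rational case. For generic small $w$, the function $(1-z\bar w)^{-2k}$ continues meromorphically to $C$, while $1-z\bar w$ has a simple zero. So $2k$ is an integer, and (2) holds on all of $C\times\overline C$. Hence there is a fixed finite set $B\subset C$ such that, for generic $y$:

> **(∗)** On $C\setminus B$ the function $K(\cdot,y)$ has no zeros. Its poles there are exactly the points with $z(x)=z(y)^*$, each of order $2k$.

**Lemma 2.** Let $C$ be compact and let $\Phi\not\equiv0$ be meromorphic on $C\times\overline C$. Suppose that for generic $y$ the zeros and poles of $\Phi(\cdot,y)$ lie in a fixed finite set. Then $\Phi=f(x)\overline{g(y)}$ with $f,g$ meromorphic. If $\Phi$ is Hermitian and somewhere positive on the diagonal, one can take $g=f$.

*Proof.* The divisor of $\Phi$ is a sum of fibres of the two projections. For generic $c$, the function $\Phi(x,y)/(\Phi(x,c)\Phi(c,y))$ therefore has zero divisor, so it is constant. ∎

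## 3. Boundary behaviour and non-integer weights

In this section the target is $(\mathbb G_n,g_\nu)$. Let $\lambda_1,\dots,\lambda_\ell$ be the distinct root functions on $C$, with multiplicities $m_j$. Put $c_j=m_j(m_j+\nu-1)$. Let $U$ be the component containing $x_0$ of the set where all $|\lambda_j|<1$.

In the Hilbert space on $\mathbb D$ with kernel $(1-\zeta\bar\lambda)^{-\nu}$, the functions
$$e_{\lambda,a}(\zeta)=\binom{\nu+a-1}{a}^{1/2}\frac{(1-|\lambda|^2)^{\nu/2}}{(1-\bar\lambda\zeta)^\nu}\Big(\frac{\zeta-\lambda}{1-\bar\lambda\zeta}\Big)^a,\qquad a\ge0,$$
are orthonormal. Let $G$ be the Gram matrix of the $e_{\lambda_j,a}$ with $a<m_j$. Its diagonal blocks are identity matrices.

The function $(1-|\lambda|^2)^{-\nu/2}e_{\lambda,a}$ is a combination of the derivatives $\partial_{\bar\lambda}^i(1-\bar\lambda\zeta)^{-\nu}$, $i\le a$. The coefficients are polynomials in $\lambda,\bar\lambda$, and the top one is a constant times $(1-|\lambda|^2)^a$. The confluent form of the determinant defining $K_\nu$ therefore gives, on $U$,
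$$K(x,x)=\mathrm{const}\cdot\frac{\det G}{\prod_j(1-|\lambda_j|^2)^{c_j}\prod_{i<j}|\lambda_i-\lambda_j|^{2m_im_j}}.\tag{3}$$

If $\ell=1$, then (3) shows that $\lambda_1$ pulls $g_{\mathbb D}$ back to a constant multiple of $g_{\mathbb D}$. Comparing curvatures, the multiple is $1$ and $\lambda_1$ is an automorphism. So $F$ is royal and $2k=n(n+\nu-1)$.

The set $\overline U$ is compact. Its boundary is infinite, since otherwise $\overline U=C$ and all the roots would be constant. Near a generic point of $\partial U$, choose a holomorphic coordinate with imaginary part $v$ such that $U=\{v>0\}$. On the arc $v=0$:

* the $\lambda_j$ are distinct, $h\ne0$ and $dz\neq0$;
* $|\lambda_j|=1$ and $d\lambda_j\ne0$ for $j$ in a nonempty set $I$;
* $|\lambda_j|<1$ for $j$ in the complementary set $J$.

For $i\ne j$, the $(i,j)$ block of $G$ is $(1-|\lambda_i|^2)^{\nu/2}(1-|\lambda_j|^2)^{\nu/2}$ times a matrix that is real-analytic across the arc. The first entry of that matrix does not vanish.

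**Lemma 3.** On this arc $|z|=1$. Moreover $2k=\sum_{j\in I}c_j$, and $\det G$ extends real-analytically across the arc.

*Proof.* As $v\to0$, $\det G$ tends to $\det G_{JJ}>0$. So $K(x,x)\asymp v^{-\sum_Ic_j}$ by (3). By analytic continuation, $K(x,x)=|h|^2(1-|z|^2)^{-2k}$ on $U$. This gives the first two assertions. Solving (3) for $\det G$ gives
$$\det G=\mathrm{const}\cdot|h|^2\prod_{i<j}|\lambda_i-\lambda_j|^{2m_im_j}\prod_{j\in J}(1-|\lambda_j|^2)^{c_j}\prod_{j\in I}\Big(\frac{1-|\lambda_j|^2}{1-|z|^2}\Big)^{c_j},\tag{4}$$
which is real-analytic across the arc. ∎

For $\nu=2$ we obtain $k=\sum_{I}m_j(m_j+1)/2$. This proves the assertions about $k$ in Theorem B.

**Proof of Theorem C for $\nu\notin\mathbb Z$.** Suppose $J\ne\varnothing$. The matrix $G_{II}-1$ is traceless and $O(v^\nu)$, so
$$\frac{\det G}{\det G_{JJ}}=1-\operatorname{tr}(G_{IJ}G_{JJ}^{-1}G_{JI})+O(v^{2\nu})=1-cv^\nu+o(v^\nu),\qquad c>0.$$
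This contradicts real-analyticity. Hence $J=\varnothing$.

Suppose now that $\ell\ge2$. Then
$$\log\det G=-\tfrac12\|G-1\|_{HS}^2+O(v^{3\nu})=-cv^{2\nu}+o(v^{2\nu}),\qquad c>0.\tag{5}$$
If $f$ is holomorphic and $|f|=1$ on the arc, then $(1-|f|^2)/|f|$ is odd in $v$ by Schwarz reflection. So (4) writes $\log\det G$ as a harmonic function plus a function even in $v$. By (5), the harmonic function has zero normal derivative on the arc, so it is even too.

Thus the vanishing order $2\nu$ is an even integer, a contradiction. Hence $\ell=1$ and $F$ is royal. ∎

## 4. Theorem D and the remaining weights on $\mathbb G_2$

**Lemma 4.** Suppose that
$$K=\mathrm{const}\cdot\frac{(H-T)^{-m}-(H+T)^{-m}}{T},\qquad T^2=q(P)\overline{q(Q)},\tag{6}$$
where $m\ge3$ is an integer, $H(P,Q)$ is a Hermitian polynomial and $q$ is a polynomial. Then $q\circ F=0$.

*Proof.* Suppose $q\not\equiv0$ on $C$. Write $K$ as a fraction with denominator $(H^2-T^2)^m$. The numerator is divisible by
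$$\Phi=H^2+\cot^2(\pi/m)\,T^2.$$
The denominator does not vanish where $\Phi=0$ and $T\ne0$. By (∗) and Lemma 2, $\Phi=f(x)\overline{f(y)}$. Thus
$$H^2=f(x)\overline{f(y)}\,\big(1-\xi(x)\overline{\xi(y)}\big),\qquad \xi=\cot(\pi/m)\,q/f.$$

If $\xi$ is nonconstant, the right side has a simple zero for generic $y$, which is impossible for a square. If $\xi$ is constant, then $H^2-T^2$ is a constant multiple of $f(x)\overline{f(y)}$. The poles of $K(\cdot,y)$ then do not move with $y$, contradicting (∗). ∎

On $\mathbb G_2$, with coordinates $(s,p)$, the kernel $K_\nu$ has the form (6) with $m=\nu$, $H=u_{11}u_{22}+u_{12}u_{21}$ and $q=s^2-4p$. So $\ell=1$ for integers $\nu\ge3$. This completes Theorem C.

**Proof of Theorem D.** Up to a constant, the Bergman kernel of $L_n$ is $(1-2z\cdot\bar w+(z\cdot z)\overline{w\cdot w})^{-n}$. Bell's transformation formula [B] shows that the kernel of $\mathbb L_n$, at $(z_1^2,z')$ and $(w_1^2,w')$, has the form (6) with
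$$m=n,\qquad T=2z_1\bar w_1,\qquad H=1-2z'\cdot\bar w'+(z\cdot z)\overline{w\cdot w}.$$
By Lemma 4, $F=(0,f)$. On $\{0\}\times L_{n-1}$ the kernel is a constant times $H^{-n-1}$.

Normalize $f(0)=0$, and put $p=f\cdot f$ and $j=2k/(n+1)$. The isometry condition becomes
$$1-2f(z)\cdot\overline{f(w)}+p(z)\overline{p(w)}=(1-z\bar w)^j.$$
The left side has finite rank, so $j$ is an integer. Since $L_{n-1}$ lies in the unit ball, $j=2|f'(0)|^2\le2$.

If $j=2$, equality in the Schwarz lemma gives $f=za$ with $|a|=1$. The identity then says $|a\cdot a|=1$, so $a$ is a unimodular multiple of a real unit vector.

If $j=1$, the identity reads $2f(z)\cdot\overline{f(w)}=z\bar w+p(z)\overline{p(w)}$. Since $p=O(z^2)$, this holds exactly when $\sqrt2f=za+pb$ with $a,b$ orthonormal. (Such descriptions of isometries into the Lie ball itself are known; see [UWZ, XY].)

For $n=3$ we have $L_2\cong\mathbb D^2$. By [Ng], the isometries into $\mathbb D^2$ are, up to equivalence, $(z,0)$ and Mok's square-root embedding with $j=1$, and the diagonal with $j=2$. ∎

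From now on the target is $\mathbb G_n$ and $\nu=2$. We write $u_{ij}=1-\lambda_i(x)\overline{\lambda_j(y)}$.

## 5. Two distinct roots: Theorem B(1)

Let $\ell=2$ and $m_1\ge m_2$. Put
$$t=\frac{u_{11}u_{22}}{(\lambda_1-\lambda_2)(x)\,\overline{(\lambda_1-\lambda_2)(y)}},\qquad\text{so that}\qquad \frac t{t+1}=\frac{u_{11}u_{22}}{u_{12}u_{21}}.$$
Expanding the permanent in (1) gives
$$K=\frac{m_1!\,m_2!\;W\big(t/(t+1)\big)}{u_{11}^{m_1(m_1+1)}u_{22}^{m_2(m_2+1)}(u_{12}u_{21})^{m_1m_2}},\qquad W(\chi)=\sum_i\binom{m_1}i\binom{m_2}i\chi^i.$$
The moving poles of $K$ lie at $t=0$ and $t=-1$. So $t$ depends on both variables, by (∗).

Let $\chi$ be a root of $W$. Then $\chi\ne0,1$. By (∗) and Lemma 2, $t-\chi/(1-\chi)=f(x)\overline{g(y)}$.

Two distinct roots of $W$ would give $f_1\bar g_1-f_2\bar g_2=\mathrm{const}\ne0$. If $g_1,g_2$ are linearly independent, this forces the $f_i$ to be constant. Otherwise it forces the $g_i$ to be constant. Both are impossible.

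So $W$ has only one root, and $W=(1+m_1\chi)^{m_2}$. Comparing top coefficients gives $m_2=1$.

Now $(m_1+1)t+1=\eta(x)\overline{\eta(y)}$ with $\eta$ nonconstant. For generic $y$ and $c=\eta(y)^*$, the function $K(\cdot,y)$ has poles on both $\eta^{-1}(c)$ and $\eta^{-1}(-m_1c)$. By (∗), $z$ is constant on their union. So $z=\psi(\eta)$ for a nonconstant rational $\psi$ with $\psi(c)=\psi(-m_1c)$. This forces $m_1=1$, hence $n=2$.

It remains to identify $F$; compare [J, §6]. The kernel
$$u_{11}u_{22}+u_{12}u_{21}=2-s(x)\overline{s(y)}+2p(x)\overline{p(y)}$$
now has rank one. So $F$ lies in a line $\alpha-\beta s+\gamma p=0$ with $|\alpha|^2+|\gamma|^2=2|\beta|^2$.

Suppose this line misses the royal disc. Then $\alpha-2\beta\lambda+\gamma\lambda^2=\alpha(1-a\lambda)(1-b\lambda)$ with $|a|,|b|\le1$. The condition on the line becomes
$$(1-|a|^2)(1-|b|^2)+|1-a\bar b|^2=0.$$
Thus $a=b\in\mathbb T$. The line is then $(1-a\lambda_1)(1-a\lambda_2)=0$, which misses $\mathbb G_2$, a contradiction.

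After an automorphism the line therefore passes through $0$, and after a rotation it is $s=-\sqrt2p$. On this line $K=2(1-|p^2-2p|^2)^{-2}$, and $|p^2-2p|<1$ at points of $\mathbb G_2$. So $k=1$ and $p^2-2p$ is an automorphism of the disc, which we may take to be $z$. Since $|p|<1$, we get $p=1-\sqrt{1+z}$, that is, $F=F_N$. ∎

## 6. The distinguished boundary: Theorem B(2)

Here $F_n$ is a finite Blaschke product, of degree $d$ say, and $F_j=F_n\overline{F_{n-j}}$ almost everywhere on $\mathbb T$. Multiplying by the denominator of $F_n$ and comparing Fourier coefficients, as in [J], shows that $F$ is rational with no poles in $\overline{\mathbb D}$.

All roots are unimodular on $\mathbb T$, so their Puiseux series at points of $\mathbb T$ have no fractional powers. They map the inside of the circle to the inside, so their arguments have positive derivative along $\mathbb T$. By Lemma 3,
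$$2k=\sum_{j=1}^{\ell} m_j(m_j+1).\tag{7}$$

The function $h$ is holomorphic on $\overline{\mathbb D}$ and has no zeros in $\mathbb D$. Marcus's inequality [Ma] states that $\operatorname{per}A\ge\prod a_{ii}$ for positive semidefinite $A$. With (1), (2) and (7), it gives
$$|h|^2\ge c\prod_{i\ne j}|1-\lambda_i\bar\lambda_j|^{-m_im_j},\qquad c>0,$$
at points of $\mathbb D$ near $\mathbb T$. Hence $h$ has no zeros on $\mathbb T$, and the $\ell$ roots stay distinct there.

For $z,w\in\mathbb T$, formula (1) gives $\overline K=(F_n(z)\overline{F_n(w)})^{n+1}K$. By (2), $\overline{h(z)}z^{2k}$ is a constant multiple of $F_n(z)^{n+1}h(z)$ on $\mathbb T$. Comparing winding numbers,
$$2k=(n+1)d.\tag{8}$$

Order the arguments of the roots as $\theta_1<\dots<\theta_\ell<\theta_1+2\pi$. Extend by $\theta_{j+\ell}=\theta_j+2\pi$ and $m_{j+\ell}=m_j$. Since the roots never collide, one turn of $z$ carries each $\theta_j$ to $\theta_{j+b}$ for a fixed $b\ge1$. Thus $m_{j+b}=m_j$ and $d=m_1+\dots+m_b$.

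If $b\ge2$, then $m_j+1\le d$ for all $j$. So (7) gives $2k\le nd$, contradicting (8).

If $b=1$, all $m_j$ equal $d$, and $n(d+1)=(n+1)d$. So $d=n$, $\ell=1$, and $F$ is royal. ∎

## 7. Counting poles

In this section $\lambda_1,\dots,\lambda_n$ are assumed distinct and nonconstant. Let $\sigma(x,y)$ be the number of pairs $(i,j)$ with $\lambda_i(x)=\lambda_j(y)^*$.

Let $\Gamma_i\subset\mathbb P^1\times\mathbb P^1$ be the image of $(z,\lambda_i)$. Let $r_i$ and $q_i$ be the degrees of its first and second projections. Applying $*$ to both coordinates gives a curve $\Gamma_i^*$. Put $n_i=\#\{j:\Gamma_j^*=\Gamma_i\}$.

**Lemma 5.** Let $y$ be generic.

(a) If $z(x)=z(y)^*$, then $\sigma(x,y)\ge k$. Equality holds exactly when the minor of $[u_{ij}^{-2}]$ obtained by deleting the rows and columns of the infinite entries is nonzero.

(b) The mean of $\sigma(x,y)$ over these $x$ is $\sum n_i/r_i$, and
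$$\frac{n+1}2\sum_i\frac{q_i}{r_i}\le k\le\sum_i\frac{n_i}{r_i}.$$

(c) If all $\Gamma_i$ coincide, there is a rational function $R$ with $z=R(\lambda_i)$ for all $i$ and $R(\lambda^*)=R(\lambda)^*$. The mean in (b) is then $n^2/\deg R$.

*Proof.* (a) Since $y$ is generic, the roots at $x$ are distinct and have nonzero derivatives. So the infinite entries are double poles lying in distinct rows and columns. The determinant has a pole of order at most $2\sigma$, and the coefficient of that order is a nonzero multiple of the stated minor. Now apply (∗).

(b) Let $\delta$ be the degree of $z$ on $C$. A generic point of $\Gamma_i$ has $\delta/r_i$ preimages in $C$. This gives the mean, and (a) gives the upper bound.

By (1), $K(\cdot,y)$ has no pole on $B$ for generic $y$. So it has exactly $2k\delta$ poles. Again by (1), its zeros at the poles of the roots have total order at least
$$(n+1)\sum_i\deg\lambda_i=(n+1)\delta\sum_i q_i/r_i.$$
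This gives the lower bound.

(c) Since $k>0$, the common curve is $*$-invariant and $n_i=n$. Then (b) gives $q_i<2$, so the curve is the graph of a rational function of $\lambda$. ∎

In case (c), let $D_x$ be the divisor of roots at $x\in X$. For generic $\zeta$, call the sets $D_x\subset R^{-1}(\zeta)$ with $z(x)=\zeta$ *blocks*. Distinct points $x\in X$ over $\zeta$ give distinct blocks. Monodromy acts transitively on $R^{-1}(\zeta)$ and permutes the blocks transitively.

Suppose in addition that $k=1$ and $\deg R=n^2$. Then Lemma 5 gives
$$|D_x\cap D_y^*|=1\quad\text{whenever } z(x)=z(y)^*\text{ is generic}.\tag{9}$$
If the blocks are also pairwise disjoint, then sending $\lambda$ to its block defines a holomorphic map $S:\mathbb P^1\to X$. In that case
$$X\cong\mathbb P^1,\qquad D_x=S^{-1}(x),\qquad R=z\circ S,\qquad\deg S=\deg (z|_X)=n.\tag{10}$$

We shall also use the continuation to $C$ of the Gram matrix, namely the Hermitian matrix
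$$G_{ij}(x)=\frac{(1-|\lambda_i|^2)(1-|\lambda_j|^2)}{(1-\lambda_i\bar\lambda_j)^2},\qquad \det G=K(x,x)\,|\Delta(\lambda)|^2\prod_i(1-|\lambda_i|^2)^2.$$

## 8. The tridisc: Theorem A

Let $n=3$. By Theorem B(1), it suffices to derive a contradiction when $\lambda_1,\lambda_2,\lambda_3$ are distinct functions.

**Step 1: if $\lambda_i(x)=\lambda_j(x)^*$, then this point lies on $\mathbb T$.**

Since $k$ is an integer, (2) gives $\det G\ge0$ on a dense open subset of $C$. There, two of the three roots lie on the same side of $\mathbb T$, and their $2\times2$ block is positive definite. Hence $G$ is positive semidefinite and $|G_{ij}|\le1$.

On the other hand,
$$|G_{ij}|=\frac{|1-|\lambda_i|^2|\;|1-|\lambda_j^*|^2|}{|\lambda_i-\lambda_j^*|^2}$$
is unbounded near a point where $\lambda_i=\lambda_j^*\in\mathbb D$. This proves the claim.

In particular no root is a constant $c\in\mathbb D$, since a nonconstant root takes the value $c^*$. So §7 applies.

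**Step 2: $k=1$ and $\deg R=9$.**

Lemma 5(b) gives $\sum(n_i-2q_i)/r_i\ge0$. Suppose the $\Gamma_i$ are not all equal. Then all $n_i\le2$, so all $n_i=2$. Each $\Gamma_i^*$ then occurs twice among $\Gamma_1,\Gamma_2,\Gamma_3$. Only one curve can do so, so the $\Gamma_i$ are all equal after all. Thus Lemma 5(c) applies.

If $\sigma\ge2$, the minor in Lemma 5(a) has size at most one and is nonzero, so $\sigma=k$. If $\sigma=1$, then $\sigma=k$ as well. Hence $k\deg R=9$. Also $\deg R\ge3$.

If $\deg R=3$, then $D_x=R^{-1}(z(x))$, and Step 1 gives $R^{-1}(\mathbb T)=\mathbb T$. Since $R$ has a zero in $\mathbb D$, it is a Blaschke product. Then $F(z)=\pi(R^{-1}(z))$ contradicts Theorem B(2). So $k=1$, $\deg R=9$, and (9) holds.

**Step 3: the blocks are disjoint.**

Take a generic $\zeta\in\mathbb T$. The involution $*$ acts on the nine-point set $E=R^{-1}(\zeta)$. By (9) with $y=x$, each block contains exactly one fixed point. All points of $E$ lie in equally many blocks, so there are exactly three fixed points. Hence the $(-1)$-eigenspace of $*$ on $\mathbb R^E$ has dimension $3$.

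Let $V$ be the span of the vectors $\mathbf 1_D-\frac13\mathbf 1_E$, where $D$ runs over the blocks. By (9), $V\perp V^*$. So $f\mapsto f-f^*$ is injective on $V$, and $\dim V\le3$. Thus some set of at most four block indicators spans all of them. Their span contains $\mathbf 1_E$, so these blocks cover $E$.

These blocks have at most $12$ incidences with points of $E$. Nine distinct nonempty subsets of a four-element set have total size at least $4+5\cdot2=14$. So two points of $E$ lie in the same chosen blocks, and hence in exactly the same blocks.

Lying in the same blocks is a monodromy-invariant equivalence relation. Its classes have a common size, which exceeds $1$ and divides $3$. So the classes are the blocks, and (10) holds.

**Step 4: the zeros of $N$.**

Use homogeneous coordinates for the roots. By (10), $N$ is a Hermitian form of bidegree $(2,2)$ on $X\times\overline X$. By (9), the double poles of $K$ exactly cancel the moving zeros of $\Pi^2$. So, by (∗), the zeros of $N(\cdot,y)$ do not move with $y$. Thus there is a set $Z\subset X$ with $|Z|\le2$ such that
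$$N(x,y)=0\iff x\in Z\ \text{ or }\ y\in Z.\tag{11}$$
From the definition of $N$, if $u_{11}=0$ then
$$N=u_{12}u_{13}u_{21}u_{31}\,(u_{22}u_{33}+u_{23}u_{32}).\tag{12}$$

**Step 5: ramification.**

By (9), the map $\lambda\mapsto(S(\lambda),S(\lambda^*))$ is the normalization of the curve $\{z(x)=z(y)^*\}\subset X\times\overline X$. Let $(x,y)$ lie on this curve, and let $z$ have local degrees $e$ at $x$ and $f$ at $y$. Locally the curve is $\xi^e=\eta^f$.

So $D_x$ and $D_y^*$ have $g=\gcd(e,f)$ common points. Each has multiplicity $f/g$ in $D_x$ and $e/g$ in $D_y^*$. The Riemann–Hurwitz formula for $S$ gives
$$\sum_{(x,y)}\big(f-\gcd(e,f)\big)=4.$$
The contribution of a value $\zeta$ depends on the ramification types of $z$ over $\zeta$ (rows) and over $\zeta^*$ (columns):

| | 111 | 21 | 3 |
|---|---|---|---|
| **111** | 0 | 3 | 6 |
| **21** | 0 | 1 | 4 |
| **3** | 0 | 1 | 0 |

Off-diagonal types occur in transposed pairs, and such a pair contributes $3$, $5$ or $6$. So the number of values of type $(21,21)$ is four or one.

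For such a value $\zeta$, let $x$ be the unramified point over $\zeta$ and $y$ the ramified point over $\zeta^*$. Then $D_x$ has a double point lying in $D_y^*$. By (12), $N(x,y)=0$, so $x\in Z$ or $y\in Z$.

If there are four such values, they give four disjoint pairs $\{x,y\}$. This contradicts $|Z|\le2$.

If there is exactly one, then $\zeta=\zeta^*$, and we evaluate $N$ on the diagonal.

* The divisors $D_y$ and $D_y^*$ share exactly two simple points. After reordering, $u_{11}=u_{22}=0$ and the other $u_{ij}$ are nonzero. So $N(y,y)\ne0$ by (12).
* The divisors $D_x$ and $D_x^*$ share only their simple point. So only $u_{11}$ vanishes, and $u_{22}=u_{23}=u_{32}=u_{33}$. Hence $N(x,x)\ne0$ by (12).

By (11), neither $x$ nor $y$ lies in $Z$. This contradiction proves Theorem A. ∎

## 9. Total ramification: Theorem B(3)

All roots coincide at the given point, so we may assume that it is $0$ and that $F(0)=0$. Then (2) reads
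$$K(x,y)=n!\,\big(1-z(x)\overline{z(y)}\big)^{-2k}.$$
The roots are distinct and nonconstant, and all $\Gamma_i$ coincide. So Lemma 5(c) applies. The function $R$ fixes $0$ with local degree $n$, and by symmetry it does the same at $\infty$.

**Step 1: $k=1$ and $\deg R=n^2$.**

Let $x_\infty\in C$ be any pole of $z$. Let $\lambda_1,\dots,\lambda_a$ be the roots with a pole there. For $y$ near $x_0$ and $x$ near $x_\infty$ with $z(x)=z(y)^*$, we have $\sigma(x,y)=a$. In particular $a\ge1$.

Let $x\to x_\infty$ and $y\to x_0$ with $\lambda_1(x)\overline{\lambda_1(y)}=\tau$ fixed, where $\tau^n\neq0,1$. Put $\omega=e^{2\pi i/n}$. After numbering the roots at $y$ suitably:

* $z(x)\overline{z(y)}\to\tau^n$;
* $u_{ij}\to1-\omega_i\omega^j\tau$ for $i\le a$, where the $\omega_i$ are distinct $n$-th roots of unity;
* $u_{ij}\to1$ for $i>a$.

By (1), the permanent of the limit of $[1/u_{ij}]$ equals $n!\,(1-\tau^n)^{a-2k}$. By direct expansion, it is asymptotic to $(n-a)!\,(1-\tau)^{-a}$ as $\tau\to1$.

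Hence $a=k$ and $n!/(n-k)!=n^k$, so $k=1$. The mean of $\sigma$ is therefore $1$. So $\deg R=n^2$ and (9) holds. Lemma 2, together with $\Pi(\cdot,x_0)=1$, now gives
$$\Pi(x,y)=1-z(x)\overline{z(y)}.\tag{13}$$

**Step 2: $G$ is positive definite at generic points of $C$.**

At a generic point with $|z|\ne1$, the matrix $G$ is continuous and invertible. At a generic point with $|z|=1$, (9) shows that the only vanishing $u_{ij}$ is one diagonal entry. There $G$ extends continuously, and it is invertible by the equality case of Lemma 5(a).

The complement of a finite set in $C$ is connected, and $G$ is positive definite near $x_0$. The claim follows.

**Step 3: $z:X\to\mathbb P^1$ is unramified over $0$.**

Let $\gamma$ be the complex Hessian of $-\log\Pi(P,P)$ in the coordinates $P=\pi(\lambda)$. In the coordinates $\lambda$ this Hessian is $[u_{ij}^{-2}]$. So $\det\gamma=K(P,P)$, and $\gamma$ is congruent to $G$ where the roots are distinct and $\Pi\neq0$.

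Let $z(x_1)=0$. The roots at $x_1$ are finite, and $\Pi=1$ and $K=n!$ there. By Step 2 and continuity, $\gamma$ is positive definite at the corresponding point $P_1\in\mathbb C^n$. As $P,Q\to P_1$,
$$\log\frac{|\Pi(P,Q)|^2}{\Pi(P,P)\Pi(Q,Q)}=\gamma(P-Q,P-Q)+o(|P-Q|^2).$$
By (13), the left side vanishes when $P$ and $Q$ come from points of $X$ with the same value of $z$. So $z$ is injective near $x_1$.

**Step 4: conclusion.**

By Step 3, the local monodromy $M$ around $z=0$ preserves every block. The block $D$ given by the germ $F$ is a single cycle of $M$. So any block meeting $D$ equals $D$. By transitivity the blocks are pairwise disjoint, and (10) holds.

The sets $D_y^*$ form a second $M$-invariant partition of the fibre of $R$, and each meets every block exactly once. Since $M$ is an $n$-cycle on $D$, it permutes these sets cyclically. So $M$ is an $n$-cycle on every block.

Thus $S$ is totally ramified over each of the $n$ zeros of $z$. Riemann–Hurwitz gives $n(n-1)\le2n-2$, so $n=2$. Theorem B(1) now applies. ∎

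## References

[B] S. Bell, *The Bergman kernel function and proper holomorphic mappings*, Trans. Amer. Math. Soc. 270 (1982).

[C] E. Calabi, *Isometric imbedding of complex manifolds*, Ann. of Math. 58 (1953).

[EZ] A. Edigarian, W. Zwonek, *Geometry of the symmetrized polydisc*, arXiv:math/0402033.

[GZ] G. Ghosh, W. Zwonek, *2-proper holomorphic images of classical Cartan domains*, arXiv:2303.11940.

[J] A. Jain, *Holomorphic isometric embeddings of the unit disk into the symmetrized bidisk*, arXiv:2611.10983.

[M] N. Mok, *Extension of germs of holomorphic isometries up to normalizing constants with respect to the Bergman metric*, J. Eur. Math. Soc. 14 (2012), 1617–1656.

[Ma] M. Marcus, *The permanent analogue of the Hadamard determinant theorem*, Bull. Amer. Math. Soc. 69 (1963).

[MSZ] G. Misra, S. Shyam Roy, G. Zhang, *Reproducing kernel for a class of weighted Bergman spaces on the symmetrized polydisc*, arXiv:1106.3868.

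[Ng] S.-C. Ng, *On holomorphic isometric embeddings of the unit disk into polydisks*, Proc. Amer. Math. Soc. 138 (2010).

[STT] G. Su, Y. Tang, Z. Tu, *Kähler submanifolds of the symmetrized polydisc*, arXiv:1803.06499.

[UWZ] H. Upmeier, K. Wang, G. Zhang, *Holomorphic isometries from the unit ball into symmetric domains*, arXiv:1603.03639.

[XY] M. Xiao, Y. Yuan, *Holomorphic maps from the complex unit ball to Type IV classical domains*, arXiv:1606.04806.
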